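\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Stretch factors in $\Out(F_r)$ for a fixed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thurston proved that every weak Perron number is the stretch factor of an outer automorphism of some free group. We describe how the rank of that group depends on the number. The spectral radius $\lambda>1$ of any positive $n\times n$ integer matrix is the stretch factor of a fully irreducible element of $\Out(F_r)$ for every $r\geq 150n$, which is optimal up to the constant. For an arbitrary weak Perron number of degree $d$, the least rank agrees, up to a factor $O(d^5)$, with the index of the first Karpelevich region containing its normalized conjugates. For a large Pisot number, the least rank of a fully irreducible realization is $d$, up to an additive error governed by the minimal polynomial modulo $2$.
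\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Write $F_r$ for the free group of rank $r\ge2$. The \emph{stretch factor} of $\varphi\in\Out(F_r)$ is the fastest exponential rate at which $\varphi$ lengthens a conjugacy class:
$$\lambda(\varphi)=\sup_{w\in F_r}\ \limsup_{n\to\infty}\|\varphi^n(w)\|^{1/n},$$
with $\|\cdot\|$ denoting cyclically reduced length. A real algebraic integer $\lambda\geq1$ is \emph{weak Perron} if none of its conjugates is larger in modulus, and \emph{Perron} if all its other conjugates are strictly smaller in modulus. By the work of Bestvina and Handel \cite{BH92}, stretch factors are weak Perron, and those of fully irreducible elements are Perron.

Thurston proved that all weak Perron numbers arise \cite{Thu14}, \cite{DDH}. His theorem gives no bound on the rank, and Hillen \cite{Hil24} asks which weak Perron numbers occur when the rank is fixed. We study this question through the function
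$$\rk(\lambda)=\min\{r:\lambda=\lambda(\varphi)\text{ for some }\varphi\in\Out(F_r)\}.$$
There is one standard constraint: a stretch factor in rank $r$ is the spectral radius of a non-negative integer matrix of size at most $3r-3$. A converse is not automatic, because most such matrices are not transition matrices of homotopy equivalences. Our first result supplies one.

\begin{thmA}
Let $M$ be an $n\times n$ non-negative integer matrix with spectral radius $\lambda>1$, and suppose $M^k$ is positive for some $k\ge1$. Then for every $r\geq150nk$, the number $\lambda$ is the stretch factor of a fully irreducible element of $\Out(F_r)$.
\end{thmA}

\begin{rem}
Take $k=1$. Among numbers larger than $1$, the stretch factors in rank $r$ include the spectral radii of all positive integer matrices of size at most $r/150$, and are included in the spectral radii of non-negative integer matrices of size at most $3r-3$.
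\end{rem}

Let $n(\lambda)$ be the least size of a non-negative integer matrix with spectral radius $\lambda$. Lind proved that it is finite for every weak Perron number \cite{Lin84}.

\begin{cor}\label{cubic}
Every weak Perron number $\lambda>1$ satisfies $\frac13 n(\lambda)\leq\rk(\lambda)\leq150\,n(\lambda)^3$.
\end{cor}

One would also like to read the rank from the conjugates of $\lambda$. Let $\Theta_N\subset\mathbb C$ be the set of eigenvalues of $N\times N$ stochastic matrices. These regions increase with $N$, and Karpelevich described them explicitly \cite{Kar51}. Define the \emph{Karpelevich order} of $\lambda$ by
$$\kappa(\lambda)=\min\{N:\lambda'/\lambda\in\Theta_N\text{ for every conjugate }\lambda'\text{ of }\lambda\}.$$

\begin{thmB}
There is an absolute constant $C$ such that every weak Perron number $\lambda>1$ of degree $d$ satisfies
$$\tfrac13\max\{d,\kappa(\lambda)\}\ \leq\ \rk(\lambda)\ \leq\ Cd^5\kappa(\lambda).$$
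Moreover, for every $r\geq Cd^5\kappa(\lambda)$ there is an element of $\Out(F_r)$ with stretch factor $\lambda$, and it can be chosen fully irreducible if $\lambda$ is Perron.
\end{thmB}

\begin{cor}\label{bounded}
A set of weak Perron numbers larger than $1$ consists of stretch factors of a single group $\Out(F_r)$ if and only if the degree and the Karpelevich order are bounded on it.
\end{cor}

For instance, $\Theta_2=[-1,1]$, so all totally real weak Perron numbers of degree $d$ occur in one rank, of size $O(d^5)$. No single rank contains all cubic Perron numbers; see Section~\ref{further}.

For Pisot numbers we can be much more precise, and an obstruction appears that matrices do not see. Let $\ov p\in\F_2[x]$ be the reduction of the minimal polynomial of $\lambda$, and let $d$ be its degree. Let $\nu(\lambda)$ be the multiplicity of $x$ as a factor of $\ov p$. Let $\beta(\lambda)$ be the total degree, with multiplicity, of the irreducible factors of $\ov p$ that divide $x(x^k-1)$ for some $1\le k\leq2d$. Thus $\nu\leq\beta$.

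\begin{thmC}
Let $\lambda\geq4^d$ be a Pisot number of degree $d\geq2$.
\begin{enumerate}
\item[(i)] If $r\geq d+120(\nu(\lambda)+1)$, then $\lambda$ is the stretch factor of a fully irreducible element of $\Out(F_r)$.
\item[(ii)] If $r<d-\beta(\lambda)$, then $\lambda$ is not the stretch factor of any irreducible element of $\Out(F_r)$.
\end{enumerate}
\end{thmC}

If $d\geq3$ and $\ov p$ is a primitive polynomial, then $\nu=\beta=0$, and the least rank of a fully irreducible realization lies between $d$ and $d+120$. The average of $\beta$ over all possible reductions $\ov p$ is $O(\log d)$. So the typical threshold is at rank about $d$, three times what the size of the transition matrix suggests.

We know of no earlier upper bound for $\rk(\lambda)$. The closest quantitative results concern matrices. Following an idea of Lind, Yazdi bounded the size of a primitive matrix with spectral radius $\lambda$ from below in terms of the position of a complex conjugate \cite{Yaz17}. He also proved that
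$$n(\lambda)\leq\big(8d/(1-\rho)\big)^{d^2}\sqrt{|D|}$$
for Perron numbers of degree $d\geq3$, where $\rho$ is the largest ratio $|\lambda'|/\lambda$ over the other conjugates and $D$ is the discriminant of $\mathbb Q(\lambda)$ \cite{Yaz21}. The bound in Theorem~B is polynomial in $d$ and does not involve the field. On the surface side, Hillen, Loving and Wu recently realized every weak Perron number by an end-periodic homeomorphism \cite{HLW26}.

All three theorems rest on one construction of train track maps. It borrows from Thurston the idea of replacing an edge by several parallel copies, and it arranges edges in stacks, as in \cite{AKR15} and \cite{Hil24}. The matrix counterpart of a stack is a polynomial matrix presentation \cite{BL02}. The proof of Theorem~B also uses invariant cones spanned by lattice points, as in \cite{Lin84}, \cite{Thu14} and \cite{Yaz21}.

\medskip
\noindent\textbf{Structure of the Paper.} Section~\ref{background} recalls train track maps and gives a test for full irreducibility. Section~\ref{stacks} contains the construction, which reduces realization in a given rank to a membership problem in an additive monoid. Sections~\ref{matrices}, \ref{polygons} and~\ref{pisot} solve this problem in three ways, proving Theorems A, B and~C. Section~\ref{further} gives examples and questions.

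\section{Background}\label{background}

Graphs are finite and connected, and $\ov\gamma$ is the reverse of an edge path $\gamma$. A \emph{graph map} $f:\G\to\G$ sends vertices to vertices and edges to non-empty edge paths. Its \emph{transition matrix} records how often the image of each edge crosses each edge, in either direction. We write $\lambda_f$ for the spectral radius of this matrix.

\begin{df}(Direction, Legal Turn) A \emph{direction} at a vertex is an oriented edge starting there, and a \emph{turn} is an unordered pair of directions at one vertex. A path $\gamma$ \emph{begins with} its first edge and \emph{ends with} the first edge of $\ov\gamma$. Let $Df(e)$ be the direction with which $f(e)$ begins. A turn is \emph{legal} if no power $Df^n$, $n\geq 0$, identifies its two directions. A path containing $ee'$ \emph{takes} the turn $\{\ov e,e'\}$.
\end{df}

\begin{df}(Train Track Map, Whitehead Graph) A graph map $f$ is a \emph{train track map} if it is a homotopy equivalence and the images of edges take only legal turns. A turn is \emph{taken} if some path $f^n(e)$ takes it. Note that $Df$ sends taken turns to taken turns. The \emph{Whitehead graph} at a vertex has the directions there as its vertices and the taken turns as its edges.
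\end{df}

A train track map $f$ with irreducible transition matrix and $\lambda_f>1$ induces an outer automorphism with stretch factor $\lambda_f$. An element of $\Out(F_r)$ is \emph{irreducible} if it preserves no non-trivial proper free factor system, and \emph{fully irreducible} if no positive power preserves the conjugacy class of a non-trivial proper free factor.

\begin{thm}[\cite{BH92}]\label{BH}
Let $\varphi\in\Out(F_r)$ have stretch factor $\lambda>1$.
\begin{enumerate}
\item[(i)] The number $\lambda$ is the spectral radius of an irreducible non-negative integer matrix of size at most $3r-3$.
\item[(ii)] If $\varphi$ is irreducible, it is represented by a train track map $f$ with $\lambda_f=\lambda$ on a graph whose vertices have valence at least $3$.
\end{enumerate}
\end{thm}

For reducible $\varphi$, part (i) holds because the relative train track maps constructed in \cite[\S5]{BH92} are \emph{bounded} in the sense of that paper, and $\lambda$ is the largest eigenvalue of a stratum; see also \cite{Lev09}.

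The next lemma adapts Kapovich's criterion \cite[Proposition 4.4]{Kap14}, with a homological hypothesis in place of atoroidality.

\begin{lem}\label{criterion}
Let $f:\G\to\G$ be a train track map on a graph whose vertices have valence at least $3$. Suppose that the transition matrix is primitive, that every Whitehead graph is connected, and that no eigenvalue of $f_*$ on $H_1(\G;\mathbb C)$ is a root of unity. Then $f$ induces a fully irreducible outer automorphism.
\end{lem}

\begin{proof}
A \emph{leaf} is a bi-infinite path each of whose finite subpaths occurs in some $f^n(e)$. By the first two hypotheses, no leaf lifts to the Stallings core of a finitely generated subgroup of infinite index. This is \cite[Proposition 4.2]{Kap14}, an extension of \cite[Proposition 2.4]{BFH97}, applied to a power of $f$.

Suppose $f^m$ preserves the conjugacy class of a non-trivial proper free factor $A$. Let a loop $\gamma=e_1\cdots e_s$ represent a basis element of $A$. Its homology class is non-zero, so the classes $f_*^{mn}[\gamma]$ are pairwise distinct. Hence the lengths of the tightened loops $f^{mn}(\gamma)$ tend to infinity. Each of these loops lifts to the core of $A$, and is a concatenation of at most $s$ subpaths of the paths $f^{mn}(e_i)$. By compactness, some leaf lifts to the core of $A$, a contradiction.
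\end{proof}

\begin{lem}\label{roots}
Let $f$ be a train track map on a graph of rank $r$ which fixes a vertex and has irreducible transition matrix. If $\lambda_f=\lambda^h$ with $\lambda>1$ and $h\in\mathbb N$, then $\lambda$ is a stretch factor in every rank at least $hr$.
\end{lem}

\begin{proof}
Wedge $h$ copies of the graph at the fixed vertex. Send each copy identically to the next, and send the last to the first by $f$. This is a train track map whose transition matrix is irreducible with spectral radius $\lambda$. Attaching fixed loops at the wedge point raises the rank and does not change the stretch factor.
\end{proof}

\section{Stack Systems}\label{stacks}

Fix a real number $\lambda>1$. A stack is a sequence of edges of lengths $g,\lambda g,\dots,\lambda^{T-1}g$, each mapped onto the next. Its top edge must be sent to a path of length $\lambda^Tg$. We show that if there is enough freedom in choosing these paths, they can be chosen to give a fully irreducible automorphism.

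\begin{df}\label{system}(Stack System) A \emph{stack system} is a finite list of pairs $(g_i,T_i)$, consisting of a real \emph{length} $g_i>0$ and an integer \emph{height} $T_i\geq2$. Each pair is declared to be a \emph{petal stack} or a \emph{bundle stack}, and both kinds must occur. Put $\hat g_i=g_i$ for petal stacks and $\hat g_i=2g_i$ for bundle stacks. The \emph{size} of the system is
$$r_0=\sum_{\text{petal}}T_i+3\sum_{\text{bundle}}T_i\ \geq\ 8.$$
\end{df}

\begin{df}\label{admissible}(Overhead, Admissible) Let $\Sigma$ be the additive monoid generated by the numbers $\lambda^s\hat g_i$, where $1\leq s<T_i$ for petal stacks and $0\leq s<T_i$ for bundle stacks. An \emph{overhead} is a sum of at most $22r_0$ terms, each of the form $\hat g_j$ or $\lambda\hat g_j$. The system is \emph{admissible} for $\lambda$ if
$$\lambda^Tg_i-v\in\Sigma\qquad\text{for every $i$, every integer $T\geq T_i$, and every overhead $v$.}$$
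\end{df}

\begin{prop}\label{realize}
If $\lambda$ has an admissible stack system of size $r_0$, then for every $r\geq r_0$ some fully irreducible element of $\Out(F_r)$ has stretch factor $\lambda$. It is represented by a train track map which fixes a vertex and has primitive transition matrix.
\end{prop}

\begin{proof}
Increase the height of one petal stack by $r-r_0$. We continue to use $r_0$ and $\Sigma$ for the size and monoid of the original system.

\medskip
\noindent\textit{The graph.} Start with a vertex $*$. For each stack $i$ and each \emph{level} $s$, from $0$ to one less than its height, attach the following edges, all of length $\lambda^sg_i$:
\begin{itemize}
\item for a petal stack, a loop $y_{i,s}$ at $*$;
\item for a bundle stack, four edges $a_{i,s},b_{i,s},c_{i,s},e_{i,s}$ from $*$ to a new vertex $v_{i,s}$.
\end{itemize}
The resulting graph $\G$ has rank $r$. The loops
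$$y_{i,s},\qquad P_{i,s}=a_{i,s}\ov{b}_{i,s},\qquad Q_{i,s}=a_{i,s}\ov{e}_{i,s},\qquad R_{i,s}=c_{i,s}\ov{b}_{i,s}$$
form a basis of $\pi_1(\G,*)$, and we call them \emph{letters}. A letter at level $s$ of stack $i$ has length $\lambda^s\hat g_i$. The \emph{free letters} are the letters of level at least $1$ together with the letters $P_{i,0}$. Each generator of $\Sigma$ is the length of a free letter.

\medskip
\noindent\textit{The map.} Let $f$ fix $*$ and send each edge below the top level of its stack to the corresponding edge one level higher. Give one bundle stack the index $0$, and put $P=P_{0,0}$ and $P'=P_{0,1}$. Let $Z$ be the product of all letters of level $1$, in any order, and let $K=20r_0$. With $t$ denoting the top level of stack $i$, define
\begin{equation}\label{map}
\begin{aligned}
f(a_{i,t})&=P\,Z\,\Omega, &\qquad f(c_{i,t})&=a_{i,0}\ov e_{i,0}\,W_i,\\
f(b_{i,t})&=\ov P\,P'\,R_{i,0}\,P\,P_{i,1}^K\,\Omega\,P', & f(e_{i,t})&=b_{i,0}\ov e_{i,0}\,W_i,\\
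f(y_{i,t})&=P\,y_{i,0}\,P\,y_{i,1}^K\,\Omega, & \text{where }W_i&=P\,Q_{i,1}^K\,\Omega\,\ov{P'}.
\end{aligned}
\end{equation}
Each occurrence of $\Omega$ stands for a word
$$\Omega=P\,U\,P\ \ov{P'}\,\ov V\,\ov{P'}\ P,$$
where $U$ and $V$ are positive words in the free letters, possibly empty. They are chosen separately for each occurrence, but $f(c_{i,t})$ and $f(e_{i,t})$ share the same word $W_i$.

We choose $U$ and $V$ as follows. The word $Z$ has at most $r_0/2$ letters, and $K+10\le 22r_0$. So in each image in \eqref{map}, the part outside $U$ and $\ov V$ has total length equal to an overhead $v$. By admissibility, $\lambda^{t+1}g_i-v$ is the total length of a multiset of free letters, involving at most $r_0$ distinct letters. If a letter has multiplicity $m$, put $\lceil m/2\rceil$ copies of it in $U$ and $\lfloor m/2\rfloor$ copies in $V$. Now $f$ multiplies the length of every edge by $\lambda$, so $\lambda_f=\lambda$. It remains to check the hypotheses of Lemma~\ref{criterion}.

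\medskip
\noindent\textit{Claim 1: $f$ is a homotopy equivalence.}

Let $H$ be the image of $f_*$ in $\pi_1(\G,*)$. It contains every letter of level at least $1$. Since $W_i$ cancels, $f(c_{i,t}\ov e_{i,t})$ is homotopic to $a_{i,0}\ov b_{i,0}=P_{i,0}$. Hence $H$ contains all free letters, and in particular it contains the loop $f(a_{i,t})$. It also contains $f(a_{i,t}\ov b_{i,t})$ and $f(a_{i,t}\ov c_{i,t})$, and therefore the loops $f(b_{i,t})$ and $f(c_{i,t})$. The words $f(b_{i,t})$, $f(c_{i,t})$ and $f(y_{i,t})$ each have exactly one letter that is not free, namely $R_{i,0}$, $Q_{i,0}$ and $y_{i,0}$. So $f_*$ is onto, and it is an isomorphism because $F_r$ is Hopfian. \hfill$\diamond$

\medskip
\noindent\textit{Claim 2: $f$ is a train track map.}

Let $D$ be the set of all directions $a_{0,s}$ and $b_{0,s}$. The map $Df$ permutes $D$ in two cycles, one formed by the $a_{0,s}$ and one by the $b_{0,s}$. Every direction at $*$ eventually lands in $D$, and we say that it has \emph{type $a$} or \emph{type $b$} according to the cycle it lands in. By \eqref{map}, the directions $a_{i,s},c_{i,s},y_{i,s}$ have type $a$, and the directions $b_{i,s},e_{i,s},\ov y_{i,s}$ have type $b$. A turn at $*$ is legal if its directions have different types, or if they are distinct elements of $D$.

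Every letter begins with a direction of type $a$ and ends with one of type $b$. The loop $b_{i,0}\ov e_{i,0}$ also ends with a direction of type $b$. So the turns between two letters, between two inverse letters, and between $b_{i,0}\ov e_{i,0}$ and $P$ are legal. Every other turn at $*$ in \eqref{map} lies between one of $P,\ov P$ and one of $P',\ov{P'}$. It consists of two elements of $D$ of different levels, so it is legal.

At $v_{i,s}$, a power of $Df$ sends the directions $\ov a_{i,s},\ov b_{i,s},\ov c_{i,s},\ov e_{i,s}$ to $b_{0,0},b_{0,1},a_{0,1},a_{0,1}$ respectively. Thus the only illegal turn between distinct directions there is $\{\ov c_{i,s},\ov e_{i,s}\}$, and no word in \eqref{map} takes it. \hfill$\diamond$

\medskip
\noindent\textit{Claim 3: The transition matrix is primitive and the Whitehead graphs are connected.}

Every word in \eqref{map} contains $P$, so some iterate of any edge crosses $a_{0,0}$. An iterate of $a_{0,0}$ contains $Z$, which crosses all edges of level $1$. Iterates of these cross all edges of higher level and then, by \eqref{map}, all edges of level $0$. So the matrix is irreducible. The image of the top edge $a_{0,T_0-1}$ crosses both $a_{0,0}$ and $a_{0,1}$. This gives cycles of the coprime lengths $T_0$ and $T_0-1$ in the transition digraph, so the matrix is primitive.

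The subwords $\ov{P'}P$, $P\ov{P'}$ and $PP'$ take the turns $\{a_{0,1},a_{0,0}\}$, $\{b_{0,0},b_{0,1}\}$ and $\{b_{0,0},a_{0,1}\}$. Applying powers of $Df$, we see that $D$ lies in one component of the Whitehead graph at $*$. The subwords $P'R_{i,0}$, $\ov e_{i,0}P$ and $Py_{i,0}P$ join each of $c_{i,0},e_{i,0},y_{i,0},\ov y_{i,0}$ to an element of $D$. Every direction at $*$ is a $Df$-iterate of one of these, and $Df(D)=D$. Hence the Whitehead graph at $*$ is connected.

At $v_{i,0}$, the turns $\{\ov a_{i,0},\ov e_{i,0}\}$, $\{\ov b_{i,0},\ov e_{i,0}\}$ and $\{\ov c_{i,0},\ov b_{i,0}\}$ are taken, and they connect the four directions. Their images do the same at each $v_{i,s}$. \hfill$\diamond$

\medskip
\noindent\textit{Claim 4: $f_*$ has no eigenvalue of modulus $1$ on $H_1(\G;\mathbb C)$.}

Use the letters as a basis of homology, with the $\ell^1$ norm. For each $\Omega$, the class $[U]-[V]$ has norm at most $r_0$. So after its $K$-th power block is deleted, each image in \eqref{map} has a class of norm at most $r_0+\max\{10,6+r_0/2\}\leq3r_0$. Consequently, if $L$ is any of the symbols $P,Q,y$, then
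\begin{equation}\label{dominant}
f_*[L_{i,t}]=\pm K[L_{i,1}]+(\text{a class of norm at most }6r_0).
\end{equation}
Also $[R_{i,t}]-[P_{i,t}]+[Q_{i,t}]=[c_{i,t}\ov e_{i,t}]$, and $f_*$ sends this class to $[P_{i,0}]$.

Suppose $\xi\neq0$ is a linear functional with $\xi\circ f_*=\zeta\xi$ and $|\zeta|=1$. The modulus of $\xi$ on a letter does not depend on the level. Let $\mu$ be its largest value on the letters $P_{i,s},Q_{i,s},y_{i,s}$. The last relation gives $|\xi(R_{i,s})|\leq3\mu$, so $\mu>0$. Applying $\xi$ to \eqref{dominant} for a letter attaining $\mu$ gives $\mu\geq K\mu-18r_0\mu=2r_0\mu$, which is absurd. \hfill$\diamond$

\medskip
Lemma~\ref{criterion} now completes the proof.
\end{proof}

\section{Positive Matrices}\label{matrices}

In a bundle stack, level $0$ contributes to $\Sigma$. This lets us correct any even error, so what remains is linear algebra modulo $2$.

\begin{proof}[Proof of Theorem A]
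By Wielandt's bound on the exponent of a primitive matrix, we may assume $k\leq n^2$. Choose a positive column vector $\ell$ with $M\ell=\lambda\ell$. For a row vector $w\in\Z^n$ put $|w|=w\ell$, so that $|wM|=\lambda|w|$. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis, and let $S\geq n$ be the sum of the entries of $M$.

The space $\F_2^n$ is the direct sum of a subspace on which $M$ is invertible and one on which $M$ is nilpotent. Choose a Jordan basis $\{m_jM^s:0\leq s<k_j\}$ of the latter, and lift each $m_j$ to a non-zero vector with entries in $\{0,1\}$. Then $\sum k_j\leq n$ and $m_jM^{k_j}\in2\Z^n$. Moreover, the vectors $m_j$ and $\varepsilon_iM$ together span $\F_2^n$.

Form a stack system from
\begin{itemize}
\item a petal stack and a bundle stack, both equal to $(|2\varepsilon_i|,\,21k)$, for each $i$;
\item a bundle stack $(|m_j|,\,21k+k_j)$ for each $j$.
\end{itemize}
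Its size satisfies $r_0\leq21nk+63nk+63nk+3n\leq150nk$. We show that it is admissible.

The monoid $\Sigma$ contains $|2\varepsilon_iM|$, $|4\varepsilon_i|$ and $|2m_j|$. We claim that
\begin{equation}\label{cond}
\text{if $w\in2\Z^n$ has all entries at least $4S$, then $|w|\in\Sigma$.}
\end{equation}
Indeed, $w/2$ is congruent modulo $2$ to the sum $w_0$ of a subfamily of the $\varepsilon_iM$ and $m_j$. The entries of $w_0$ are at most $S+n\leq2S$. So $w-2w_0$ is a non-negative vector in $4\Z^n$, which proves \eqref{cond}.

Every overhead has the form $|v|$, where $v\in2\Z^n$ has entries at most $22r_0\cdot4S=88r_0S$. Let $g$ be one of the vectors $2\varepsilon_i$ or $m_j$, and let $T$ be at least the height of its stack. Then $gM^T\in2\Z^n$.

Put $N=\max\{n,2\}$. The row sums of $M^k$ are at least $N$, and those of $M$ are at least $1$. Since $T-2k-1\geq18k$, the row sums of $M^{T-2k-1}$ are at least $N^{18}$. Hence the entries of $M^{T-2k}$ sum to at least $SN^{18}$. Every entry of $M^T=M^kM^{T-2k}M^k$ is at least this sum, and so is every entry of $gM^T$. Finally,
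$$N^{18}\geq2^{15}n^3\geq100r_0.$$
So all entries of $gM^T-v$ are at least $12r_0S$, and \eqref{cond} gives $\lambda^T|g|-|v|\in\Sigma$. The theorem follows from Proposition~\ref{realize}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cubic}]
The lower bound is Theorem~\ref{BH}(i). A matrix $M$ of the least size $n=n(\lambda)$ is irreducible. Let $h$ be its period. Then $M^h$ has a primitive diagonal block of size $n'\leq n/h$ with spectral radius $\lambda^h$. The proof above realizes $\lambda^h$ in rank $150(n')^3$, and Lemma~\ref{roots} realizes $\lambda$ in rank $150h(n')^3\leq150n^3$.
\end{proof}

\section{Polygons and Conjugates}\label{polygons}

Let $\Pi_L$ be the convex hull of the $L$-th roots of unity. It is closed under multiplication and contains the disc of radius $\cos(\pi/L)$ about $0$. Circulant matrices show that $\Pi_L\subset\Theta_L$. We need a converse with room to spare. It rests on the inequality of Dmitriev and Dynkin \cite{DD46} (see also \cite{KS78}):
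\begin{equation}\label{DD}
\operatorname{Re}w+|\operatorname{Im}w|\tan(\pi/N)\leq1\qquad\text{for }w\in\Theta_N,\ N\geq3.
\end{equation}

\begin{lem}\label{polygon}
Let $N\geq3$, and let $z=e^{-t+i\theta}\in\Theta_N$ with $t>0$. Then $e^{t/2}z\in\Pi_L$ for some $L$ with $8N\leq L\leq12N$.
\end{lem}

\begin{proof}
For $0\leq\psi\leq2\pi/L$, the boundary point of $\Pi_L$ with argument $\psi$ has modulus
$$\frac{1}{\cos\psi+\sin\psi\tan(\pi/L)}\ \geq\ e^{-\psi\tan(\pi/L)}.$$
By the symmetries of $\Pi_L$, it follows that for every real $\psi$,
\begin{equation}\label{inside}
e^{-s+i\psi}\in\Pi_L\quad\text{whenever}\quad s\geq|\psi|\tan(\pi/L).
\end{equation}

By Dirichlet's theorem there are integers $1\leq q\leq4N$ and $j$ such that $\alpha=|q\theta-2\pi j|\leq\pi/(2N)$. We claim that $\alpha\leq Nqt$. This is clear if $qt\geq1$. Otherwise apply \eqref{DD} to $z^q\in\Theta_N$. Since $\alpha\leq\pi/6$, we have $\sin\alpha\geq3\alpha/\pi$, so
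$$\frac{3\alpha}{N}\leq\sin\alpha\tan\frac\pi N\leq e^{qt}-\cos\alpha\leq2qt+\frac{\alpha^2}{2}\leq2qt+\frac{\alpha}{N}.$$
This proves the claim.

Choose a multiple $L$ of $q$ with $8N\leq L\leq12N$. Then $(\alpha/q)\tan(\pi/L)\leq Nt\cdot4/L\leq t/2$. So \eqref{inside} shows that $e^{t/2}z=e^{2\pi ij/q}\,e^{-t/2\pm i\alpha/q}$ lies in $\Pi_L$.
\end{proof}

We will build an invariant cone from these polygons and use one stack for each spanning ray. The lattice points of the cone may need far more generators than that. We avoid listing them by a greedy expansion in base $\lambda$, a vector version of R\'enyi's \cite{Ren57}.

\begin{proof}[Proof of Theorem B]
Suppose $\lambda$ occurs in rank $r$, and take a matrix $M$ as in Theorem~\ref{BH}(i). All conjugates of $\lambda$ are eigenvalues of $M$, and $M/\lambda$ is diagonally similar to a stochastic matrix. So $d$ and $\kappa(\lambda)$ are at most $3r-3$, which gives the lower bound.

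For the rest, it suffices to find an admissible stack system of size $O(d^5\kappa(\lambda))$ when $\lambda$ is Perron. Indeed, suppose a weak Perron number $\lambda$ has $h$ conjugates of modulus $\lambda$. By a theorem of Boyd \cite{Boy94}, its minimal polynomial is a polynomial in $x^h$, so $\lambda^h$ is Perron of degree $d/h$. Also $\kappa(\lambda^h)\leq\kappa(\lambda)$. Proposition~\ref{realize} and Lemma~\ref{roots} then give the theorem.

The case $d=1$ was treated in Section~\ref{matrices}. So let $\lambda$ be Perron of degree $d\geq2$, with minimal polynomial $p$, and put
$$\kappa=\kappa(\lambda),\qquad\cO=\Z[\lambda],\qquad X=(2\lambda)^{d^3}.$$
All implied constants below are absolute. Regard $\cO$ as a lattice in the algebra $\mathbb Q(\lambda)\otimes\R=\R\times W$. The first factor is the given embedding, and $W$ is the product of the other archimedean completions. Let $\|\cdot\|$ be the largest modulus of a coordinate, and let $\omega=(1,0)$.

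\medskip
\noindent\textit{Step 1: Arithmetic estimates.} Let $\delta$ be the minimum of $1$ and the numbers $\log(\lambda/|\lambda'|)$, over conjugates $\lambda'\neq\lambda$. The positive algebraic integer $\lambda^2-\lambda'\ov{\lambda'}$ has degree at most $d^3$, and its conjugates have modulus at most $2\lambda^2$. So it is at least $(2\lambda^2)^{1-d^3}$, which gives $\delta\geq X^{-2}$. Since $\Theta_L$ contains the disc of radius $\cos(\pi/L)$, we also have $\kappa=O(\delta^{-1/2})$, and hence $\kappa\leq X^{O(1)}$.

The norm of $\lambda$ is a non-zero integer, so $\|\lambda^{-1}\|\leq\lambda^{d-1}\leq X$. The discriminant of $p$ is a non-zero integer, so $|p'|\geq(2\lambda)^{-(d-1)^2}$ at each root. Lagrange interpolation then gives
\begin{equation}\label{coeff}
w=\sum_{s<d}w_s\lambda^s\quad\Longrightarrow\quad|w_s|\leq d(2\lambda)^{d(d-1)}\|w\|\leq X\|w\|.
\end{equation}

\medskip
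\noindent\textit{Step 2: An invariant cone.} In each real factor of $W$ take the interval $[-1,1]$. In each complex factor take the polygon that Lemma~\ref{polygon} provides for $z=\lambda'/\lambda$ and $N=\kappa$; here $\kappa\geq3$ because $z$ is not real. Let $\cP$ be the convex hull of the union of these sets, scaled by $2d$. It contains the unit ball of $W$, lies in the ball of radius $2d$, and has vertices $\pi_1,\dots,\pi_m$ with $m\leq12d\kappa$. For $\rho>0$ put
$$\cK_\rho=\{(t,w):t\geq0,\ w\in\rho t\,\cP\}.$$
By the choice of the polygons, multiplication by $\lambda$ sends $\cK_\rho$ into $\cK_{\rho e^{-\delta/2}}$.

Let $\sigma=\delta/16$. Every point of $\R\times W$ is within distance $d\lambda^{d-1}\leq X$ of $2\cO$. For a large real number $R$, choose $g_j\in2\cO$ within distance $X$ of $R\cdot(1,\pi_j)$. With a suitable $R\leq X^{O(1)}$ we get $g_j=t_j(1,\pi_j')$, where $t_j\geq1$ and $\|\pi_j'-\pi_j\|\leq\sigma$.

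The convex hull $\cP'$ of the $\pi_j'$ satisfies $\cP'\subset(1+\sigma)\cP$ and $\cP\subset\cP'+\sigma\cP$. Comparing support functions gives $(1-\sigma)\cP\subset\cP'$. Let $\cK$ be the convex cone spanned by the $g_j$. Since $(1+\sigma)e^{-\delta/2}\leq(1+\sigma)(1-4\sigma)\leq1-3\sigma$, we have
\begin{equation}\label{cones}
\lambda\cK_{1+\sigma}\subset\cK_{1-3\sigma}\subset\cK_{1-\sigma}\subset\cK\subset\cK_{1+\sigma}.
\end{equation}

\medskip
\noindent\textit{Step 3: The stack system.} Take one bundle stack of length $1$, and petal stacks of lengths $\lambda^d,g_1,\dots,g_m$. Give them all the same height $T\geq d+1$, to be chosen below. The size is $r_0=(m+4)T$. We regard $\Sigma$ as a submonoid of $\cO$.

Both $\Sigma$ and the overheads lie in the ideal $I=2\cO+\lambda^d\cO$. The ring $\cO/2\cO$ has dimension $d$ over $\F_2$, so its chain of ideals $(\lambda^s)$ is constant from $s=d$ on. Hence $I/2\cO$ is spanned by $\lambda^{d+1},\dots,\lambda^{2d}$, and these elements belong to $\Sigma$.

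Let $\mathcal B=\sum_j[0,1)g_j$. Write each $x\in\cK$ as $\lfloor x\rfloor+\{x\}$, where $\lfloor x\rfloor$ is a non-negative integer combination of the $g_j$ and $\{x\}\in\mathcal B$. Starting from $x_1=x$, put $x_{n+1}=\lambda\{x_n\}$, which lies in $\cK$ by \eqref{cones}. Then
\begin{equation}\label{greedy}
\lambda^{T-1}x=\sum_{n=1}^{T-1}\lambda^{T-n}\lfloor x_n\rfloor+\lambda\{x_{T-1}\}\ \in\ \Sigma+\lambda\mathcal B.
\end{equation}
Also $\lambda x=\lambda\lfloor x\rfloor+\lambda\{x\}\in\Sigma+\lambda\mathcal B$.

\medskip
\noindent\textit{Step 4: Admissibility.} Let $g$ be the length of a stack, let $T'\geq T$, and let $v$ be an overhead. We have $g\in\cK_{1+\sigma}$. So $\lambda^{T'-T+1}g$ lies in $\cK_{1-3\sigma}$, and its first coordinate $t$ is at least $1$. As $(1-3\sigma)t\leq(1-\sigma)(t-\sigma)$, the point
$$x=\lambda^{T'-T+1}g-\sigma\omega$$
lies in $\cK$. Let $E=2(1+\lambda+\dots+\lambda^{d-1})$, and let $Y$ be a positive integer such that
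\begin{equation}\label{room}
\sigma\lambda^{T-2}\geq4Y\|\lambda^{-1}E\|.
\end{equation}
Then $x'=\sigma\lambda^{T-2}\omega-Y\lambda^{-1}E$ lies in $\cK_{1/3}\subset\cK$, and
$$\lambda^{T'}g=\lambda^{T-1}x+\lambda x'+YE.$$
By Step 3 we can therefore write
$$\lambda^{T'}g-v=S+YE+w,\qquad S\in\Sigma,\quad w\in2\lambda\mathcal B-v.$$
Here $\|w\|\leq X^{O(1)}T$, independently of $Y$ and $T'$. Also $w\in I$, because all the other terms lie in $I$. So by Step 3 and \eqref{coeff},
$$w=\sum_{s=1}^{d}\epsilon_s\lambda^{d+s}+\sum_{s<d}n_s\cdot2\lambda^s,$$
with $\epsilon_s\in\{0,1\}$ and integers $n_s$ satisfying $|n_s|\leq X^{O(1)}T$. Take $Y$ to be this last bound, rounded up. The elements $2\lambda^s$ with $s<d$ come from the bundle stack, so $YE+w\in\Sigma$. Thus the system is admissible as soon as \eqref{room} holds.

With this $Y$, condition \eqref{room} follows from an inequality $\lambda^T\geq X^{c}T$, where $c$ is absolute. Dimitrov's theorem \cite{Dim19} (see also \cite{MS21}) says that a non-zero algebraic integer of degree $d$ which is not a root of unity has a conjugate of modulus at least $2^{1/(4d)}$. So $\log X/\log\lambda\leq5d^4$. For $C_1\geq1$ take $T=\lceil C_1\log X/\log\lambda\rceil$. Then
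$$\lambda^T\geq X^{C_1}\qquad\text{and}\qquad d+1\leq T\leq6C_1d^4\leq C_1X.$$
The required inequality holds once the absolute constant $C_1$ is large enough. The size of the system is then $(m+4)T=O(d^5\kappa)$.
\end{proof}

Corollary~\ref{bounded} is immediate from Theorem~B.

\section{Pisot Numbers}\label{pisot}

We begin with the obstruction, which does not need $\lambda$ to be Pisot. Gaboriau and Levitt use a related reduction modulo $2$ to bound the rank of an action on an $\R$-tree \cite{GL95}.

\begin{prop}\label{modtwo}
If an irreducible element of $\Out(F_r)$ has stretch factor $\lambda>1$ of degree $d$, then $r\geq d-\beta(\lambda)$.
\end{prop}

\begin{proof}
We may assume $r<d$. Take $f:\G\to\G$ as in Theorem~\ref{BH}(ii). Then $\G$ has at most $2r-2<2d$ vertices. Modulo $2$, the transition matrix describes the action of $f$ on the chain group $C_1(\G;\F_2)$. So $\ov p$ divides the characteristic polynomial of this action. By the $f$-equivariant exact sequence
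$$0\to H_1(\G;\F_2)\to C_1(\G;\F_2)\to C_0(\G;\F_2),$$
the polynomial $\ov p$ divides $\chi_1\chi_0$, where $\chi_1$ and $\chi_0$ are the characteristic polynomials on $H_1$ and $C_0$.

The polynomial $\chi_0$ is a power of $x$ times a product of factors $x^k-1$, one for each periodic orbit of vertices, and each such $k$ is less than $2d$. Thus the irreducible factors of $\ov p$ not counted by $\beta(\lambda)$ are coprime to $\chi_0$. Their product, with multiplicity, divides $\chi_1$, which has degree $r$.
\end{proof}

Now let $\lambda\geq4^d$ be Pisot of degree $d\geq2$, and put $\cO=\Z[\lambda]\subset\R$. Write the minimal polynomial as $p(x)=(x-\lambda)q(x)$, so that the roots of $q$ lie in the open unit disc. For a real polynomial $F$, let $|F|_1$ be the sum of the moduli of its coefficients, and let $[F]=|F\bmod q|_1$. For $w=F(\lambda)$ with $F\in\Z[x]$, put $[w]=[F]$. This is well defined and subadditive, and it measures the size of the other conjugates of $w$. Finally, put
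$$\eta=\lambda^{d-1}-2^d(1+\lambda+\dots+\lambda^{d-2}).$$
Since $\lambda\geq4^d$, we have $\eta\geq\lambda^{d-1}/2\geq\lambda^{d-2}$.

\begin{lem}\label{estimates}
\ \begin{enumerate}
\item[(i)] If $\deg F\leq n$, then $[F]\leq\lambda^{n/d}|F|_1$.
\item[(ii)] For $w\in\cO$ we have $[w]\leq\lambda^4[\lambda w]$.
\item[(iii)] If $w\in\cO$ and $w\geq\lambda^d[w]$, then $w$ is a non-negative integer combination of $1,\lambda,\dots,\lambda^{d-2}$ and $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Expand $x^n\bmod q$ by Newton interpolation at the roots of $q$. The $j$-th divided difference is a sum of $\binom nj$ monomials in these roots, and it multiplies a product of $j$ linear factors. Hence $[x^n]\leq\sum_j\binom nj2^j=3^n\leq\lambda^{n/d}$, and (i) follows.

(ii) The polynomial $F=(p(0)-p(x))/(x\,p(0))$ inverts $x$ modulo $q$. It has degree $d-1$, and $|F|_1\leq|p|_1\leq2^d\lambda\leq\lambda^2$. Multiply $F$ by the remainder representing $\lambda w$, and apply (i) with $n=2d$.

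(iii) Write $w=\sum_{s<d}w_s\lambda^s$ and $t=w_{d-1}$. Then $\sum w_sx^s=tq(x)+G(x)$, where $\deg G\leq d-2$ and $|G|_1=[w]$. Evaluating at $\lambda$ gives $tq(\lambda)\geq(\lambda^d-\lambda^{d-2})[w]$. Since $0<q(\lambda)\leq(\lambda+1)^{d-1}\leq2\lambda^{d-1}$, we get $t\geq[w]$. So for $s\leq d-2$ we have $w_s\geq-2^{d-1}t-[w]\geq-2^dt$. Therefore
$$w=t\eta+\sum_{s\leq d-2}(w_s+2^dt)\lambda^s$$
has the required form.
\end{proof}

\begin{proof}[Proof of Theorem C]
Part (ii) is Proposition~\ref{modtwo}. For part (i), put $\nu=\nu(\lambda)\leq d$, $\tau=24(\nu+1)$ and $u=1+\lambda^d$. Take the petal stacks $(\lambda^\nu,\,d+\tau)$ and $(\lambda^\nu\eta,\,\tau)$, and the bundle stack $(u,\tau)$. The size is
$$r_0=d+5\tau=d+120(\nu+1).$$
By Proposition~\ref{realize}, it is enough to show that this system is admissible.

Let $g$ be the length of a stack, let $T$ exceed its height by $j\geq0$, and let $v$ be an overhead. Then $\lambda^Tg-v$ lies in $2\cO+\lambda^\nu\cO$. By the definition of $\nu$, this ideal equals $2\cO+\lambda^{\nu+1}\cO$. We have $\cO/\lambda\cO=\Z/p(0)\Z$ with $|p(0)|<\lambda$, and $u$ is invertible modulo $\lambda^{\nu+1}$. So there are integers $0\leq n_s<\lambda$ and an element $w\in\cO$ such that
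$$\lambda^Tg-v=\sum_{s=0}^{\nu}n_s\cdot2u\lambda^s+\lambda^{\nu+1}w.$$
The monoid $\Sigma$ contains $2u\lambda^s$ for $0\le s\leq\nu$. It also contains $\lambda^{\nu+1}$ times each of $1,\lambda,\dots,\lambda^{d-2},\eta$. By Lemma~\ref{estimates}(iii), it remains to prove that $w\geq\lambda^d[w]$.

Write $\lambda^{\nu+1}w=\lambda^Tg-v'$, where $v'=v+2u\sum n_s\lambda^s$. Each of $\lambda^\nu$, $\lambda^\nu\eta$ and $2u$ is given by an integer polynomial $F$ of degree at most $d+\nu$ with $|F|_1\leq\lambda$. Hence $v'$ is given by a polynomial $F$ of degree at most $d+\nu+1\leq3d$ with
$$|F|_1\leq22r_0\lambda+4(\nu+1)\lambda\leq23r_0\lambda\leq\lambda^{\tau/4+1}.$$
The last inequality holds because $23r_0\leq138\tau d\leq2^{\tau-4}d\leq\lambda^{\tau/4}$, as $\tau\geq24$ and $\lambda\geq\max\{16,d\}$. Similarly, $\lambda^Tg$ is given by a polynomial $F$ of degree at most $2d+\tau+j$ with $|F|_1\leq\lambda$. Using $d\geq2$ and Lemma~\ref{estimates}(i), we obtain
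\begin{align*}
\lambda^Tg&\geq\lambda^{d+\tau+j-2}, & |v'|&\leq\lambda^{d+\nu+\tau/4+2},\\
[\lambda^Tg]&\leq\lambda^{(\tau+j)/2+3}, & [v']&\leq\lambda^{\tau/4+4}.
\end{align*}
It follows that $\lambda^{\nu+1}w\geq\lambda^{d+\tau+j-3}$ and $[\lambda^{\nu+1}w]\leq\lambda^{(\tau+j)/2+4}$. Applying Lemma~\ref{estimates}(ii) a total of $\nu+1$ times gives
$$w\ \geq\ \lambda^{d+\tau/2-7-5(\nu+1)}[w]\ =\ \lambda^{d+7\nu}[w]\ \geq\ \lambda^d[w].$$
This completes the proof.
\end{proof}

\section{Further Observations and Questions}\label{further}

\subsection{Cubic Numbers of Large Rank} The degree alone does not bound the rank. For matrices, this was known to Lind, McMullen and Thurston; see \cite{Yaz17}.

For an explicit family, let $A\geq1$ be an integer and let $\theta\in(0,1/A)$ be the real root of $x^3+Ax-1$. The other roots have real part $-\theta/2$ and imaginary part of modulus at least $\sqrt A$. For every large integer $B$, the number $\lambda=B+\theta$ is a cubic Perron number. Inequality \eqref{DD} gives $\sqrt A\tan(\pi/\kappa(\lambda))\leq3\theta/2$. So $\kappa(\lambda)\geq2A^{3/2}$, and $\rk(\lambda)\geq\frac23A^{3/2}$ by Theorem~B.

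\subsection{The Typical Size of $\beta$} Every monic polynomial of degree $d\ge2$ over $\F_2$ is the reduction of the minimal polynomial of arbitrarily large Pisot numbers. To see this, lift it to $x^d-Ax^{d-1}+\sum_{s\leq d-2}c_sx^s$ with $c_s\in\{1,2\}$ and $A$ large. By Rouch\'e's theorem, the lift has $d-1$ roots in the open unit disc. Since $c_0\neq0$, it is irreducible.

Now average $\beta$ over these $2^d$ reductions. The mean multiplicity of a given irreducible polynomial of degree $j$ is at most $1/(2^j-1)\le 2^{1-j}$. The irreducible polynomials that count towards $\beta$ divide $x\prod_{k\leq2d}(x^k-1)$. So those of degree $j$ have total degree at most $\min\{2^j,4d^2\}$. The mean of $\beta$ is therefore at most
$$2\sum_{j\geq1}\min\{1,\,4d^2\,2^{-j}\}=O(\log d).$$

\subsection{Questions} Our results do not give an exact list of the stretch factors in a given rank, and we have not tried to optimize the constants. Can the factor $k$ be removed from Theorem~A? This would show that $\rk(\lambda)$ and $n(\lambda)$ always agree up to an absolute constant factor. What is the least exponent of $d$ allowed in Theorem~B? Can the dependence on $\nu$ be removed from Theorem~C(i)?

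\end{document}
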